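\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\FC}{{\mathcal F}_C}
\newcommand{\FO}{{\mathcal F}_0}
\title{Electromagnetic Lifshitz formula and force bounds for structured mirrors from functional determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the functional determinant of the electromagnetic field coupled to
two periodic mirrors of arbitrary shape and width, separated by an empty slab
of width $l$. The media may be anisotropic, nonlocal, magnetic and
nonreciprocal. We prove that, if they are passive, the magnitude of the Casimir
pressure is at most that between flat perfect conductors, at every distance and
temperature. This optimal bound was known for mirrors that reflect specularly.
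For nonmagnetic media we find stronger limits on repulsion. At zero temperature
it is less than $0.096$ of the perfect-conductor pressure for reciprocal
mirrors of any shape, and less than $0.1176$ of it for flat mirrors, reciprocal
or not. A pair of Chern--Simons sheets comes within half a percent of the last
bound.
\end{abstract}

%====================================================================
\section{Introduction}\label{sec:intro}
The Lifshitz formula~\cite{Lifshitz} gives the Casimir force~\cite{Casimir}
between two flat bodies as a sum over independent modes, labelled by frequency,
parallel momentum and polarization. Fosco and Remaggi~\cite{FR12}, building on
a scalar calculation~\cite{CFM}, obtained it from the functional determinant of
the gauge field, with the vacuum polarization tensors of the mirrors as the only
input. Their mirrors carry no normal current, respond locally in the normal
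coordinate $x_3$, and are homogeneous, isotropic and parity-even along the
plane. Parity-breaking sheets~\cite{FR17} and general conductivity
tensors~\cite{FKV} were treated later. For gratings and other shapes,
determinant formulas in terms of scattering operators are well
established~\cite{KK,LM,Rahi}.

Much less is known about the values that these formulas can take. Lambrecht,
Jaekel and Reynaud~\cite{LJR} and Genet, Lambrecht and Reynaud~\cite{GLR} used
passivity to bound the force between flat dielectric mirrors by the one between
perfect conductors. Henkel and Joulain~\cite{HJ} extended this to
magnetodielectric multilayers, where the repulsion at zero temperature is at
most Boyer's~\cite{Boyer} fraction $7/8$ of the ideal pressure. These proofs
treat one mode at a time. They do not apply to a structured mirror, which
couples different momenta and can even reverse the sign of the
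force~\cite{Levin}. Venkataram, Molesky, Chao and Rodriguez~\cite{VMCR} found
shape-independent bounds when one of the two bodies is a weakly coupled point
dipole. For Hall sheets, conditions for repulsion were given in~\cite{FKV}, and
Grushin~\cite{Grushin} has bounded its size at long distances, to leading order
in the conductivities. To our knowledge, no sharp bound has been available for
the force between two extended structured bodies.

To state our results, let the mirrors $L$ and $R$ be contained in $x_3\le0$ and
$x_3\ge l$, respectively. With $\hbar=c=1$, the Casimir free energy and force
per unit area at inverse temperature $\beta$ are
\begin{equation}\label{eq:defs}
\Gamma_C=-\frac1\beta\,\lim_{\Sigma\to\infty}\frac1\Sigma\,
\log\frac{{\mathcal Z}_{LR}\,{\mathcal Z}_{vac}}{{\mathcal Z}_L\,{\mathcal Z}_R}\;,
\qquad
\FC=-\frac{\partial\Gamma_C}{\partial l}\;.
\end{equation}
Here $\Sigma$ is the area, the subscripts on the partition functions say which
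mirrors are present, and $l$ is varied by a rigid displacement. A positive
$\FC$ is repulsive. Flat perfect conductors give $\FC=-\FO$, with
\begin{equation}\label{eq:F0}
\FO=2\int_k\frac{|k|}{e^{2l|k|}-1}\;,\qquad
\int_k\equiv\frac1\beta\sum_{k_0}\int\frac{d^2{\mathbf k}}{(2\pi)^2}\;,
\end{equation}
where $k=(k_0,{\mathbf k})$ and $k_0\in(2\pi/\beta){\mathbb Z}$. At zero
temperature $\int_k=\int d^3k/(2\pi)^3$ and $\FO=\pi^2/(240\,l^4)$.

Our main result is that any two passive mirrors with a common lattice of
periods, however large the unit cell, satisfy
\begin{equation}\label{eq:main}
|\FC|\;\le\;\FO
\end{equation}
for all $l$ and $\beta$. We also prove that, at zero temperature,
\begin{align}
\FC&<0.096\,\FO &&\text{for reciprocal nonmagnetic mirrors of any shape,}
\label{eq:main2}\\
\FC&<0.1176\,\FO &&\text{for flat nonmagnetic mirrors, reciprocal or not.}
\label{eq:main3}
\end{align}
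The constant in (\ref{eq:main}) is optimal, and the one in (\ref{eq:main3})
cannot be lowered to $0.1171$. All three bounds hold to all orders in multiple
scattering.

Section~\ref{sec:model} defines these classes of mirrors. In
section~\ref{sec:reduction} we replace each mirror by an operator on a plane,
and in section~\ref{sec:Lifshitz} we write the determinant in terms of those
operators. Sections~\ref{sec:passive}, \ref{sec:reciprocal} and~\ref{sec:flat}
contain the proofs of (\ref{eq:main}), (\ref{eq:main2}) and (\ref{eq:main3}).
In section~\ref{sec:zerowidth} we use zero-width mirrors to check the formulas
and to test how tight the bounds are. Section~\ref{sec:conclusions} concludes.

%====================================================================
\section{The model}\label{sec:model}
The Euclidean action is ${\mathcal S}={\mathcal S}_0+{\mathcal S}_L+{\mathcal S}_R$, with
\begin{equation}
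{\mathcal S}_0=\frac14\int_xF_{\mu\nu}F_{\mu\nu}\;,\qquad
{\mathcal S}_I=\frac12\int_{x,x'}A_\mu(x)\,\Pi^{(I)}_{\mu\nu}(x,x')\,A_\nu(x')\;.
\end{equation}
Each ${\mathcal S}_I$ is gauge invariant and involves only the field in the
half-space of mirror $I$. It is invariant under translations of $x_0$, and
under a two-dimensional lattice of translations of $(x_1,x_2)$ that is common
to both mirrors. The indices run over all four values, and no other symmetry or
locality is required.

The problem then splits into sectors $p=(k_0,{\mathbf q})$, with ${\mathbf q}$
in the Brillouin zone. Sector $p$ contains the momenta
$k=(k_0,{\mathbf q}+{\mathbf G})$, with ${\mathbf G}$ in the reciprocal lattice.
We omit the null set ${\mathbf q}=0$, so that $|k|$ is bounded away from zero in
each sector. All data are assumed measurable in $p$.

Fix a sector. For each $k$, let $a_k(x_3)\in{\mathbb C}^2$ be the part of
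$\tilde A_\parallel=(\tilde A_0,\tilde A_1,\tilde A_2)$ orthogonal to $k$. Its
two components are the $t$ and $l$ modes of~\cite{FR12}. Let also
$b_k=\partial_3(k\cdot\tilde A_\parallel)/|k|-i|k|\tilde A_3$. The pair $(a,b)$
is a complete set of unconstrained gauge-invariant variables, and we denote it
simply by $A$. The free action of the sector is $\frac12\|A\|^2$, where
\begin{equation}\label{eq:norm}
\|A\|^2=\sum_k\int dx_3\,\big(|\partial_3a_k|^2+|k|^2|a_k|^2+|b_k|^2\big)\;.
\end{equation}
Let ${\mathcal H}$ be the Hilbert space with this norm. Inner products are
antilinear in their first argument. We write ${\mathcal N}_L$ for the subspace
of fields that vanish on $x_3\le0$, and ${\mathcal N}_R$ for those that vanish
on $x_3\ge l$.

The term ${\mathcal S}_I$ defines a sesquilinear form $\Pi_I(B,A)$ on a subspace
${\mathcal D}_I\subset{\mathcal H}$. Allowing ${\mathcal D}_I\ne{\mathcal H}$
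lets us include ideal boundary conditions. The precise meaning of the support
assumption is that ${\mathcal N}_I\subset{\mathcal D}_I$, and that $\Pi_I$
vanishes when either argument is in ${\mathcal N}_I$. We require the field
equation for a single mirror to be well posed: for each $f\in{\mathcal H}$
there is a unique $A\in{\mathcal D}_I$ with
\begin{equation}\label{eq:field}
\langle B,A\rangle+\Pi_I(B,A)=\langle B,f\rangle
\qquad\text{for all }B\in{\mathcal D}_I\;,
\end{equation}
and $A=(1-T_I)f$ for a bounded operator $T_I$. By the Lax--Milgram theorem,
this holds if $\langle B,A\rangle+\Pi_I(B,A)$ is a closed, sectorial and
coercive form.

We call the left mirror \emph{passive} if, in every sector,
\begin{equation}\label{eq:passive}
\|A\|^2_{x_3<0}+\re\Pi_L(A,A)\ge0\qquad\text{for all }A\in{\mathcal D}_L\;,
\end{equation}
where the subscript restricts the integral in (\ref{eq:norm}). The definition
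for $R$ uses $x_3>l$. For a medium with macroscopic constitutive relations, the
left side of (\ref{eq:passive}) is
$\re\int({\mathbf E}^*\!\cdot{\mathbf D}+{\mathbf B}^*\!\cdot{\mathbf H})$ at
imaginary frequency. This is proportional to the energy delivered to the
half-space by a field that has grown like $e^{|k_0|t}$ since $t=-\infty$. Thus
(\ref{eq:passive}) is the usual requirement that the mirror cannot supply
energy.

We call a mirror \emph{nonmagnetic} if it meets the stronger condition
\begin{equation}\label{eq:nonmag}
\re\Pi_I(A,A)\ge0\;.
\end{equation}
This holds for media with ${\mathbf H}={\mathbf B}$ and a passive electric
susceptibility or conductivity tensor. Examples are dielectrics, metals,
magneto-optical media and Hall sheets. We call it \emph{reciprocal nonmagnetic}
if, in addition, $\Pi_I$ is Hermitian. This is the case for a body of any shape
whose permittivity tensor at imaginary frequency is symmetric and $\ge1$.
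Finally, a mirror is \emph{flat} if it is invariant under all translations of
$(x_1,x_2)$.

%====================================================================
\section{Reduction to operators on a plane}\label{sec:reduction}
Since different momenta are coupled, the system is not a collection of scalar
problems. It can still be reduced to the planes $x_3=0$ and $x_3=l$, by the
Markov property of the free field~\cite{Nelson}.

Let ${\mathfrak h}$ be the space of square-summable sequences
$\varphi_k\in{\mathbb C}^2$, with $k$ in the sector. Let $K$ be multiplication
by $|k|$, and put
\begin{equation}
U=e^{-lK}\;.
\end{equation}
Then $\|U\|<1$, and $K^jU$ is of trace class for every $j\ge0$. For real $c$,
define $J_c:{\mathfrak h}\to{\mathcal H}$ by letting $J_c\varphi$ be the field
\begin{equation}
a_k(x_3)=\frac{e^{-|k||x_3-c|}}{\sqrt{2|k|}}\,\varphi_k\;,\qquad b_k=0\;.
\end{equation}
An integration by parts gives $J_c^\dagger A=(2K)^{1/2}a(c)$. Hence
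\begin{equation}
J_c^\dagger J_c=1\;,\qquad J_0^\dagger J_l=U\;.
\end{equation}

Let $E_I$ be the orthogonal projector onto ${\mathcal N}_I^\perp$. If
$f\in{\mathcal N}_I$, then $A=f$ solves (\ref{eq:field}), so $T_If=0$. Taking
$B\in{\mathcal N}_I$ in (\ref{eq:field}) shows that the range of $T_I$ is
orthogonal to ${\mathcal N}_I$. Therefore
\begin{equation}\label{eq:ETE}
T_I=E_IT_IE_I\;.
\end{equation}
A field with $a(0)=0$ is the orthogonal sum of its restrictions to the two sides
of $x_3=0$. It follows that the range of $E_L$ is the orthogonal sum of the
range of $J_0$ and of the fields that vanish on $x_3\ge0$. Likewise, the range
of $E_R$ is the sum of the range of $J_l$ and of the fields that vanish on
$x_3\le l$. Among these four subspaces, only the ranges of $J_0$ and $J_l$ fail
to be orthogonal. Thus
\begin{equation}\label{eq:markov}
E_LE_R=J_0\,U\,J_l^\dagger\;.
\end{equation}

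We now define, on ${\mathfrak h}$,
\begin{equation}
R_L=J_0^\dagger\,T_L\,J_0\;,\qquad R_R=J_l^\dagger\,T_R\,J_l\;.
\end{equation}
These are the reflection operators of the mirrors, and they do not depend on
$l$. A perfectly conducting plane at $x_3=0$ has $\Pi_L=0$ and
${\mathcal D}_L=\{A:a(0)=0\}$. For it, $T_L=J_0J_0^\dagger$ and $R_L=1$.

To see what the conditions of section~\ref{sec:model} imply, take
$f=J_0\varphi$, $A=(1-T_L)f$ and $\psi=J_0^\dagger A=(1-R_L)\varphi$. By
(\ref{eq:ETE}), $A$ lies in the range of $E_L$, so it coincides with $J_0\psi$ on
$x_3>0$. Hence $\|A\|^2_{x_3>0}=\frac12\|\psi\|^2$. Setting $B=A$ in
(\ref{eq:field}),
\begin{equation}\label{eq:balance}
\re\langle\psi,\varphi\rangle=\|A\|^2+\re\Pi_L(A,A)\;.
\end{equation}
For a passive mirror the right side is at least $\frac12\|\psi\|^2$, which means
$\|\varphi-\psi\|\le\|\varphi\|$. For a nonmagnetic one it is at least
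$\|A\|^2\ge\|\psi\|^2$, which means $\re\langle\psi,\varphi-\psi\rangle\ge0$.
The right mirror is treated in the same way, so
\begin{align}
\rho_I\equiv\|R_I\|&\le1 &&\text{(passive)},\label{eq:contr}\\
\re\langle\varphi,R_I\varphi\rangle&\ge\|R_I\varphi\|^2
&&\text{(nonmagnetic)}.\label{eq:firm}
\end{align}

For a reciprocal nonmagnetic mirror $T_I$ is Hermitian, and completing the
square in (\ref{eq:field}) gives
\begin{equation}
\langle f,(1-T_I)f\rangle=\max_{B\in{\mathcal D}_I}
\big[\,2\re\langle B,f\rangle-\|B\|^2-\Pi_I(B,B)\,\big]\;.
\end{equation}
The maximum lies between $0$ and $\|f\|^2$, and it cannot increase when $\Pi_I$
grows. We thus recover the positivity and monotonicity familiar from~\cite{KK}:
\begin{equation}\label{eq:mono}
0\le R_I\le1\;,\qquad
\Pi_I\le\bar\Pi_I\;\Longrightarrow\;R_I\le\bar R_I\;.
\end{equation}

%====================================================================
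\section{Lifshitz formula}\label{sec:Lifshitz}
Suppose first that $\Pi_I(B,A)=\langle B,V_IA\rangle$ with $V_I$ bounded, so
that $T_I=V_I(1+V_I)^{-1}$. The gauge volume and the Jacobian of the change to
$(a,b)$ cancel in (\ref{eq:defs}). The four Gaussian integrals contribute, in
each sector, the power $-1/2$ of
\begin{equation}\label{eq:Delta0}
\Delta=\det\big[(1+V_L)^{-1}(1+V_L+V_R)(1+V_R)^{-1}\big]=\det(1-T_LT_R)\;.
\end{equation}
By (\ref{eq:ETE}) and (\ref{eq:markov}), the operator
$T_LT_R=T_LJ_0UJ_l^\dagger T_R$ is of trace class. So $\Delta$ is an ordinary
Fredholm determinant, even if the self-energy of each mirror diverges. As is
customary~\cite{KK}, we take $\det(1-T_LT_R)$ as the precise meaning of the
ratio in (\ref{eq:defs}), also for unbounded forms and ideal boundary
conditions.

Cyclicity of the determinant, together with the adjoint of (\ref{eq:markov}),
gives $\Delta=\det(1-UJ_l^\dagger T_RT_LJ_0)=\det(1-UR_RUR_L)$. For passive
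mirrors this is nonzero, because $\|U\|<1$. Only $|\Delta|$ enters the real
quantity $\Gamma_C$, and we obtain
\begin{equation}\label{eq:lifshitz}
\Gamma_C=\frac12\int_p\log|\Delta|\;,\qquad
\Delta=\det\big(1-R_L\,U\,R_R\,U\big)\;.
\end{equation}
Here $\int_p$ is defined like $\int_k$, with the momentum restricted to the
Brillouin zone. In particular, $\int_p\Tr h(K)=2\int_kh(|k|)$ for any function
$h\ge0$. The force is
\begin{equation}\label{eq:force}
\FC=-\frac12\int_p\re\Phi\;,
\end{equation}
where
\begin{equation}\label{eq:Phi}
\Phi\equiv\partial_l\log\Delta
=\Tr\big[(1-R_LUR_RU)^{-1}(R_LKUR_RU+R_LUR_RKU)\big]\;.
\end{equation}
The convergence of these integrals and the exchange of $\partial_l$ with
$\int_p$ are justified at the end of the next section.

Equation (\ref{eq:lifshitz}) has the known scattering form~\cite{KK,LM,Rahi}.
For the mirrors of~\cite{FR12}, $R_I$ is diagonal in $k$ and in the $t,l$
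basis, and (\ref{eq:lifshitz}) splits into two scalar Lifshitz formulas. We have
derived it in order to have it in a normalization where
(\ref{eq:contr}), (\ref{eq:firm}) and (\ref{eq:mono}) hold. Those properties are
all that we use from now on.

%====================================================================
\section{Passive mirrors}\label{sec:passive}
For perfect conductors, $\Phi$ equals
\begin{equation}
\Phi_0=\partial_l\log\det(1-U^2)=\Tr\frac{2K}{e^{2lK}-1}\;.
\end{equation}
We shall show that, for any two contractions $R_L$ and $R_R$,
\begin{equation}\label{eq:key}
|\Phi|\;\le\;\rho_L\,\rho_R\,\Phi_0\;.
\end{equation}
Hua's determinant inequality~\cite{Hua} gives $|\Delta|\ge\det(1-U^2)$, which
bounds the free energy. It does not bound the derivative, and a separate
argument is needed because $K$ does not commute with $R_I$. In the first four
steps we replace ${\mathfrak h}$ by ${\mathbb C}^N$, with $K$ any positive
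definite matrix.

\paragraph{Step 1: a trace inequality.}
Let $Y_1,Y_2$ be positive definite $d\times d$ matrices, and let $f$ be any
nondecreasing real function on $(0,\infty)$. We claim that
\begin{equation}\label{eq:cheb}
\Tr\Big[\big(f(Y_1)Y_1+f(Y_2)Y_2\big)(Y_1+Y_2)^{-1}\Big]
\;\ge\;\frac12\Tr\big[f(Y_1)+f(Y_2)\big]\;.
\end{equation}
For $d=1$ this is Chebyshev's sum inequality. Operator monotonicity of $f$ is
not required.

Both sides are linear in $f$, and they agree when $f$ is constant. On the
finitely many eigenvalues of $Y_1$ and $Y_2$, the function $f$ equals a constant
plus a nonnegative combination of indicator functions of intervals
$(y,\infty)$. It is therefore enough to treat one such indicator. Dividing both
matrices by $y$, we may take $y=1$.

Let $\Theta_i$ be the spectral projector of $Y_i$ for $(1,\infty)$, and put
$\Theta=\Theta_1+\Theta_2$. Write $Y_1+Y_2=S_++S_-$, with
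$S_+=\Theta_1Y_1+\Theta_2Y_2$. Then
\begin{equation}
S_+\ge\Theta\ge0\;,\qquad 0\le S_-\le2-\Theta\;.
\end{equation}
Inversion reverses the order of positive definite matrices. Using first the
upper bound on $S_-$, and then $S_++2-\Theta\ge2$, we get
\begin{align}
\Tr\big[S_+(S_++S_-)^{-1}\big]
&\ge\Tr\big[S_+(S_++2-\Theta)^{-1}\big]\nonumber\\
&=d-\Tr\big[(2-\Theta)(S_++2-\Theta)^{-1}\big]\nonumber\\
&\ge d-\tfrac12\Tr(2-\Theta)=\tfrac12\Tr\Theta\;.
\end{align}
This proves (\ref{eq:cheb}).

\paragraph{Step 2: unitary reflection operators.}
Let $R_L$ and $R_R$ be unitary, and introduce the Hermitian $2N\times2N$
matrices
\begin{equation}
H_1=\begin{pmatrix}0&R_LU\\UR_L^\dagger&0\end{pmatrix},\qquad
H_2=\begin{pmatrix}0&UR_R^\dagger\\R_RU&0\end{pmatrix}.
\end{equation}
Each is conjugate to $\big(\begin{smallmatrix}0&U\\U&0\end{smallmatrix}\big)$ by
a unitary matrix that does not depend on $l$. So its eigenvectors can be chosen
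independent of $l$, and its eigenvalues are $\pm e^{-l\kappa}$, where $\kappa$
runs over the eigenvalues of $K$. The product $H_1H_2$ is block diagonal, with
blocks $R_LUR_RU$ and $(R_RUR_LU)^\dagger$. Hence
\begin{equation}
\det(1-H_i)=\det(1-U^2)\;,\qquad\det(1-H_1H_2)=|\Delta|^2\;.
\end{equation}
The matrices $Y_i=(1+H_i)(1-H_i)^{-1}$ are positive definite, with eigenvalues
$\coth(l\kappa/2)$ and $\tanh(l\kappa/2)$. They satisfy
\begin{equation}
Y_1+Y_2=2\,(1-H_1)^{-1}(1-H_1H_2)(1-H_2)^{-1}\;,
\end{equation}
so that
\begin{equation}\label{eq:detY}
\det(Y_1+Y_2)=4^N\,\frac{|\Delta|^2}{\big[\det(1-U^2)\big]^2}\;.
\end{equation}

Define $f$ on $(0,\infty)$ by $f(1)=0$ and, for $u>0$,
\begin{equation}
f\big(\tanh\tfrac u2\big)=-\frac u{\sinh u}\;,\qquad
f\big(\coth\tfrac u2\big)=\frac u{\sinh u}\;.
\end{equation}
Since $u/\sinh u$ decreases from $1$ to $0$, the function $f$ increases from
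$-1$ to $1$. Differentiating the eigenvalues of $Y_i$, and noting that they
come in reciprocal pairs, we find
\begin{equation}
l\,\partial_lY_i=-f(Y_i)\,Y_i\;,\qquad\Tr f(Y_i)=0\;.
\end{equation}
We now apply $l\,\partial_l\log$ to (\ref{eq:detY}) and use (\ref{eq:cheb}):
\begin{equation}
2l\,(\re\Phi-\Phi_0)
=-\Tr\Big[\big(f(Y_1)Y_1+f(Y_2)Y_2\big)(Y_1+Y_2)^{-1}\Big]\le0\;.
\end{equation}

\paragraph{Step 3: contractions.}
Write each $R_I$ in its singular value decomposition, and replace the singular
values by independent complex variables in the closed unit disc. Since
$\|U\|<1$, $\Phi$ is holomorphic in these variables on a neighbourhood of the
closed polydisc. By the maximum principle, applied to one variable at a time,
both $\re\Phi$ and $|\Phi|$ attain their maxima at points where all the
variables have modulus one. At such points $R_L$ and $R_R$ are unitary. Step~2
then gives
\begin{equation}\label{eq:onesided}
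\re\Phi\le\Phi_0\qquad\text{for all contractions }R_L,\;R_R\;.
\end{equation}
This bounds the attraction.

\paragraph{Step 4: the modulus.}
By Step~3, in bounding $|\Phi|$ we may assume that $R_R$ is unitary. Fix it, and
let $R_L$ range over all contractions. Put $K'=R_R^\dagger KR_R$,
$U'=e^{-lK'}$ and $Z=R_LR_R$. Then $Z$ ranges over all contractions,
$\Delta=\det(1-UZU')$, and
\begin{equation}\label{eq:PhiM}
\Phi=\Tr\big[(K+K')(M-1)\big]\;,\qquad M=(1-UZU')^{-1}\;.
\end{equation}
The possible $M$ form a matrix disc, of the kind familiar from Weyl's theory of
differential equations. Indeed, $M$ arises from $Z$ precisely when
$U^{-1}(M-1)=ZU'M$. A contraction $Z$ with this property exists if and only if
\begin{equation}
(M-1)^\dagger U^{-2}(M-1)\le M^\dagger U'^{\,2}M\;.
\end{equation}
With $Q=U^{-2}-U'^{\,2}>0$ and $M_c=Q^{-1}U^{-2}=(1-U^2U'^{\,2})^{-1}$, this
condition reads
\begin{equation}
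(M-M_c)^\dagger\,Q\,(M-M_c)\le M_c^\dagger QM_c-U^{-2}\;.
\end{equation}
It is unchanged when $M-M_c$ is multiplied by a phase. By (\ref{eq:PhiM}), the
set of values of $\Phi$ is therefore invariant under rotations about the point
\begin{align}
\Phi_c&=\Tr\big[(K+K')(M_c-1)\big]\nonumber\\
&=\sum_{n\ge1}\Big\{\Tr\big[K\,(UU'^{\,2}U)^n\big]
+\Tr\big[K'\,(U'U^2U')^n\big]\Big\}\;\ge\;0\;.
\end{align}
In the second line we used that $K$ commutes with $U$, and $K'$ with $U'$.
Thus, whenever $\Phi$ is a possible value, so is the real number
$\Phi_c+|\Phi-\Phi_c|$. Applying (\ref{eq:onesided}) to the latter,
\begin{equation}
|\Phi|\le\Phi_c+|\Phi-\Phi_c|\le\Phi_0\;.
\end{equation}

To include the norms, suppose $\rho_L\rho_R\ne0$, since otherwise $\Phi=0$.
Evaluate $\Phi$ on the pair $(zR_L/\rho_L,\,R_R/\rho_R)$. This is a holomorphic
function of $z$ on the closed unit disc, which is bounded by $\Phi_0$ and
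vanishes at $z=0$. The Schwarz lemma, at $z=\rho_L\rho_R$, gives (\ref{eq:key})
in finite dimension.

\paragraph{Step 5: infinitely many modes.}
Let $P_N$ project onto the first $N$ eigenvectors of $K$ in ${\mathfrak h}$, and
put $R_I^N=P_NR_IP_N$. Then $\|R_I^N\|\le\rho_I$. Since $P_N$ commutes with $K$
and tends strongly to $1$, we have $R_I^NU\to R_IU$ and $R_I^NKU\to R_IKU$ in
trace norm. The inverse in (\ref{eq:Phi}) has norm at most $(1-\|U\|^2)^{-1}$
for every $N$, so it converges in operator norm. The truncated $\Phi$ therefore
tends to $\Phi$. The truncated $\Phi_0$ is at most $\Phi_0$, and (\ref{eq:key})
follows.

\medskip
The function $\Phi_0$ decreases with $l$, and $\frac12\int_p\Phi_0=\FO$ is
finite. Moreover $\Delta\to1$ as $l\to\infty$, so integrating (\ref{eq:key})
gives $\big|\log|\Delta|\big|\le-\Tr\log(1-U^2)$, which is also integrable. This
proves that (\ref{eq:lifshitz}) converges, and justifies (\ref{eq:force}) by
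dominated convergence. We conclude that, for passive mirrors and all $l$ and
$\beta$,
\begin{equation}\label{eq:result1}
|\FC|\;\le\;2\int_k\rho_L\,\rho_R\,\frac{|k|}{e^{2l|k|}-1}\;\le\;\FO\;,
\end{equation}
where $\rho_I$ is evaluated in the sector that contains $k$. This is
(\ref{eq:main}), and flat perfect conductors give equality.

One might expect (\ref{eq:result1}) to hold simply because mixing modes always
weakens the force. That is false. Take two modes $\kappa_1\ne\kappa_2$, a real
$z\in[-1,1)$ with $z\neq0$, and let $h_z(u)=zu/(e^u-z)$. The specular pair
$R_L=1$, $R_R=z$ has $l\Phi=h_z(2l\kappa_1)+h_z(2l\kappa_2)$. If instead $R_L$
exchanges the two modes and $R_R=zR_L$, then $l\Phi=2h_z(l\kappa_1+l\kappa_2)$.
Since $h_z''(0)=-2z/(1-z)^2$, the function $|h_z|$ is strictly concave for small
$u>0$. For small $l\kappa_i$, the exchanging pair thus has the larger $|\Phi|$.
The case $z=-1$ shows that the mode-by-mode inequality behind the bound $7/8$
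of~\cite{HJ} does not extend to general contractions.

%====================================================================
\section{Reciprocal nonmagnetic mirrors}\label{sec:reciprocal}
We now compare two structured mirrors with two flat ones. Suppose that
\begin{equation}\label{eq:dom}
0\le R_I\le r_I\le1\;,
\end{equation}
where $r_I$ is diagonal in $k$ and in the polarization $\sigma=t,l$. By
(\ref{eq:mono}), every reciprocal nonmagnetic mirror satisfies this with
$r_I=1$. If the mirror is made by removing material from a dielectric
half-space, we may instead take for $r_I$ the moduli of the Fresnel coefficients
of that half-space. Define
\begin{equation}
w=\frac{r_Lr_R\,U^2}{1-r_Lr_R\,U^2}\;,\qquad
m_j=\int_p\Tr\big(K^jw\big)\;,\quad j=0,1,2\;.
\end{equation}
These moments are finite, and we assume that they are nonzero. By
(\ref{eq:force}), $m_1$ is the attractive Lifshitz pressure between the two
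flat mirrors.

With $X=UR_RU$ and $C=(1-R_LX)^{-1}R_L$, equation (\ref{eq:Phi}) becomes
$\Phi=\Tr[C(KX+XK)]$. We have
\begin{equation}\label{eq:CX}
0\le X\le r_RU^2\;,\qquad 0\le C\le\frac{r_L}{1-r_Lr_RU^2}\;.
\end{equation}
To obtain the bounds on $C$, note that
$(R_L+\eta)^{-1}-X\ge(r_L+\eta)^{-1}-r_RU^2>0$ for small $\eta>0$. Inverting
and letting $\eta\to0$ gives the claim. Next, for every $\lambda>0$,
\begin{equation}
2\lambda\,(KX+XK)=(K+\lambda)X(K+\lambda)-(K-\lambda)X(K-\lambda)\;.
\end{equation}
By (\ref{eq:CX}), the trace of $C\,(K\pm\lambda)X(K\pm\lambda)$ lies between $0$
and $\Tr[(K\pm\lambda)^2w]$. Consequently
\begin{equation}
-\frac1{2\lambda}\Tr\big[(K-\lambda)^2w\big]\le\Phi
\le\frac1{2\lambda}\Tr\big[(K+\lambda)^2w\big]\;.
\end{equation}
Inserting this in (\ref{eq:force}) with $\lambda=\sqrt{m_2/m_0}$, we find, at
any temperature,
\begin{equation}\label{eq:result2}
-(1+\delta)\,m_1\;\le\;\FC\;\le\;\delta\,m_1\;,\qquad
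\delta=\frac12\Big(\frac{\sqrt{m_0m_2}}{m_1}-1\Big)\;.
\end{equation}
The comparison with a filled domain, and the square-root form of the answer,
parallel the dipole bound of~\cite{VMCR}. In (\ref{eq:result2}) both bodies are
extended and structured, and neither is weakly coupled.

The constant can be made explicit at zero temperature when $z=r_Lr_R$ depends
only on $\sigma$ and on the direction of $k$. This includes $r_I=1$ and
half-spaces of constant permittivity. Expanding $w$ in a geometric series and
integrating over $|k|$,
\begin{equation}
m_j=\frac{(j+2)!}{(2l)^{j+3}}\,\big\langle\Li_{j+3}(z)\big\rangle\;,\qquad
\langle\,\cdot\,\rangle=\sum_\sigma\int\frac{d\Omega}{(2\pi)^3}\,(\,\cdot\,)\;.
\end{equation}
Let $\nu=\sqrt{\zeta(5)/\zeta(3)}$ and $\gamma_n=\nu n+(\nu n)^{-1}$. The
sequence $\gamma_n$ increases, because $\nu^2>1/2$, while $z^n$ does not.
Chebyshev's sum inequality with weights $n^{-4}$ gives
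\begin{equation}
\nu\Li_3(z)+\nu^{-1}\Li_5(z)=\sum_{n\ge1}\frac{\gamma_nz^n}{n^4}
\le\frac{2\sqrt{\zeta(3)\zeta(5)}}{\zeta(4)}\,\Li_4(z)\;.
\end{equation}
After applying $\langle\,\cdot\,\rangle$, the left side is at least
$2\sqrt{\langle\Li_3\rangle\langle\Li_5\rangle}$. Hence
\begin{equation}\label{eq:delta0}
\delta\;\le\;\frac{\sqrt{\zeta(3)\zeta(5)}}{\sqrt3\,\zeta(4)}-\frac12\;<\;0.096\;.
\end{equation}
For $r_I=1$ we have $m_1=\FO$, which proves (\ref{eq:main2}). The actual
mirrors may have any dispersion here, since only the comparison mirrors were
assumed scale invariant. For half-spaces of constant permittivity we also learn
that no periodic pattern etched into them can raise the attraction by more than
$9.6\%$, or produce a repulsion above $9.6\%$ of the original pressure.

%====================================================================
\section{Flat nonmagnetic mirrors}\label{sec:flat}
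For flat mirrors, $R_I$ consists of $2\times2$ blocks $R_I(k)$. These need not
be Hermitian or commute with each other. If $z_1,z_2$ are the eigenvalues of
$R_L(k)R_R(k)$, then (\ref{eq:force}) becomes
\begin{equation}\label{eq:flatforce}
\FC=-\int_k|k|\sum_{j=1,2}\re\frac{s\,z_j}{1-s\,z_j}\;,\qquad s=e^{-2l|k|}\;.
\end{equation}

Condition (\ref{eq:firm}) confines these eigenvalues to a cardioid. The same
region is known from the composition of firmly nonexpansive maps~\cite{RHY}, and
we include the short argument. Let $R_LR_Rv=zv$, with $z\ne0$ and $\|v\|=1$. Put
$v'=R_Rv$ and $c=\langle v,v'\rangle$. Applying (\ref{eq:firm}) to $R_R$ on $v$,
and to $R_L$ on $v'$, gives
\begin{equation}
\re c\ge\|v'\|^2>0\;,\qquad\re(z\bar c)\ge|z|^2>0\;.
\end{equation}
Let $\theta_1,\theta_2\in(-\pi/2,\pi/2)$ be the arguments of $c$ and $z\bar c$,
so that $z=|z|e^{i(\theta_1+\theta_2)}$. Multiplying the two inequalities and
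using $|c|\le\|v'\|$, we get
\begin{equation}
|z|\le\cos\theta_1\cos\theta_2\le\cos^2\frac{\theta_1+\theta_2}2\;.
\end{equation}
Thus $z=r^2$ for some $r$ in the disc $|r-\frac12|\le\frac12$. This is also true
for $z=0$.

For $0<s<1$, the function $-\re[sr^2/(1-sr^2)]$ is harmonic on that disc, so it
is largest on the boundary. The boundary consists of $r=0$, where the function
vanishes, and of the points $r=(1+iy)^{-1}$ with $y$ real. At these points, with
$u=y^2+s-1$,
\begin{equation}
-\re\frac{s\,r^2}{1-s\,r^2}=\frac{s\,u}{u^2+4y^2}=\frac{s\,u}{u^2+4u+4(1-s)}\;.
\end{equation}
This is nonpositive if $u\le0$. If $u>0$, the inequality
$u^2+4(1-s)\ge4u\sqrt{1-s}$ shows that it is at most
$s/(4+4\sqrt{1-s})=\frac14(1-\sqrt{1-s})$. Adding the two eigenvalues in
(\ref{eq:flatforce}), we obtain, at any temperature,
\begin{equation}\label{eq:result3}
\FC\;\le\;\frac12\int_k|k|\,\Big(1-\sqrt{1-e^{-2l|k|}}\,\Big)\;.
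\end{equation}

At zero temperature, $\int_k|k|e^{-2nl|k|}=\FO/(2\zeta(4)n^4)$. Write
$1-\sqrt{1-s}=\sum_{n\ge1}c_ns^n$, with decreasing coefficients
$c_n=\frac12,\frac18,\frac1{16},\frac5{128},\frac7{256},\dots$ Keeping four
terms, and using $\sum_{n\ge5}n^{-4}\le1/192$ for the rest, gives
$\sum_nc_nn^{-4}<0.5089$. Therefore
\begin{equation}\label{eq:const3}
\frac{\FC}{\FO}\;\le\;\frac1{4\zeta(4)}\sum_{n\ge1}\frac{c_n}{n^4}\;<\;0.1176\;,
\end{equation}
which is (\ref{eq:main3}). It covers any stack of Hall sheets and
magneto-optical layers obeying (\ref{eq:nonmag}), at any distance and for
conductivities of any size.

%====================================================================
\section{Zero-width mirrors}\label{sec:zerowidth}
A sheet at $x_3=c$ has $\Pi_I(A,A)=\langle a(c),g_I\,a(c)\rangle$ for an
operator $g_I$ on ${\mathfrak h}$. Put $\hat g_I=(2K)^{-1/2}g_I(2K)^{-1/2}$,
which we take to be bounded. Then $V_I=J_c\,\hat g_IJ_c^\dagger$, and
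\begin{equation}\label{eq:sheet}
R_I=\hat g_I\,(1+\hat g_I)^{-1}\;.
\end{equation}
When $g_I$ is diagonal, with entries $g^{(I)}_\sigma(k)\ge0$, equation
(\ref{eq:lifshitz}) becomes
\begin{equation}
\Gamma_C=\frac12\sum_{\sigma=t,l}\int_k\log\bigg[1-
\frac{g^{(L)}_\sigma g^{(R)}_\sigma\,e^{-2l|k|}}
{\big(2|k|+g^{(L)}_\sigma\big)\big(2|k|+g^{(R)}_\sigma\big)}\bigg]\;,
\end{equation}
in agreement with~\cite{FR12}. The two examples that follow are at zero
temperature.

For graphene-like sheets with Fermi velocity $1$, one has
$g^{(I)}_\sigma=\alpha_I|k|$, so $R_I$ is the constant
$\rho_I=\alpha_I/(2+\alpha_I)$. Then
\begin{equation}
|\FC|=\frac{\Li_4(\rho_L\rho_R)}{\zeta(4)}\,\FO
\ge\frac{\rho_L\rho_R}{\zeta(4)}\,\FO\;.
\end{equation}
So for constant norms the first bound in (\ref{eq:result1}) is optimal up to a
factor of at most $\zeta(4)<1.083$, whatever the reflectivities.

Next, give both sheets the Chern--Simons action
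${\mathcal S}_I=i\tau\int d^3x\,\epsilon_{\alpha\beta\gamma}A_\alpha\partial_\beta A_\gamma$,
with $\tau$ real. The matrix $\hat g_I(k)$ is anti-Hermitian, with eigenvalues
$\pm i\tau$, so (\ref{eq:nonmag}) holds. Equations (\ref{eq:sheet}) and
(\ref{eq:flatforce}) reproduce the force found by Markov and Pis'mak~\cite{MP},
\begin{equation}
\frac{\FC}{\FO}=-\frac{\re\Li_4(z)}{\zeta(4)}\;,\qquad
z=\Big(\frac{i\tau}{1+i\tau}\Big)^2\;.
\end{equation}
For $\tau=1/\sqrt3$ we have $z=\frac14e^{2\pi i/3}$, and
\begin{equation}
-\re\Li_4(z)\ge\frac18+\frac1{512}-\frac1{5184}+\frac1{131072}
-\frac1{5^4}\sum_{n\ge5}4^{-n}>0.12676\;.
\end{equation}
Hence $\FC>0.1171\,\FO$. Together with (\ref{eq:const3}), this places the
supremum of $\FC/\FO$ over all flat nonmagnetic mirrors between $0.1171$ and
$0.1176$.

%====================================================================
\section{Conclusions}\label{sec:conclusions}
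We have shown that the pressure between flat perfect conductors is the largest
equilibrium Casimir pressure, of either sign, that two passive periodic mirrors
can exert across an empty slab of given width. The proof uses only that the
reflection operators are contractions. Its main ingredient is the trace
inequality (\ref{eq:cheb}), which takes the place of the mode-by-mode comparison
available for flat mirrors.

Without a magnetic response, the two known mechanisms for repulsion in vacuum
are each much weaker than this. At zero temperature, geometry alone yields less
than $9.6\%$ of the ideal pressure, and nonreciprocity alone less than
$11.8\%$. In the second case, anisotropy, dispersion, nonlocality and layering
can improve on a pair of Chern--Simons sheets by less than half a percent.

The results concern linear media on opposite sides of a slab, so they do not
apply to interpenetrating bodies. We have not determined the best constant for
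repulsion alone between general passive mirrors. At zero temperature it lies
between Boyer's $7/8$ and $1$. We also do not claim that (\ref{eq:main2}) is
attained. For nonmagnetic mirrors that are both structured and nonreciprocal,
(\ref{eq:result1}) is the only bound that we have proved.

\end{document}
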